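\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=2.8cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ol}{\overline}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Aarnes quasi-states and a pair of commuting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Dickstein and Zapolsky: in dimension at least four, delta-measures are the only Aarnes quasi-states which are symplectic. The original proof covers most of a given measure by a symplectically folded polydisk and then uses infinitely many involutive maps. We replace both steps by a single pair of Poisson commuting functions, assembled from cutoff functions on disjoint Darboux cubes.
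\end{abstract}

\tableofcontents

\section{Introduction and results}\label{s:intro}

\subsection{Quasi-states and the main result}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$, $C(M)$ is its algebra of continuous real functions, and $\mu$ is a Borel probability measure on $M$. Following Aarnes \cite{Aarnes91}, we call $\zeta\colon C(M)\to\R$ a \tb{quasi-state} if it has three properties:
\begin{itemize}
\item \tb{(normalization):} $\zeta(1)=1$;
\item \tb{(monotonicity):} $f\leq g$ implies $\zeta(f)\leq\zeta(g)$;
\item \tb{(quasi-linearity):} the restriction of $\zeta$ to $C(f)=\{\varphi\circ f\,|\,\varphi\in C(\R)\}$ is linear for every $f\in C(M)$.
\end{itemize}
A quasi-state is \tb{symplectic} if it is also linear on the span of any two Poisson commuting smooth functions. This notion goes back to Entov--Polterovich \cite{EP}, who obtained nonlinear examples from Floer theory.

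There are also purely topological sources of quasi-states. Call a subset of $M$ \tb{solid} if it is connected and has connected complement. Suppose that $H^1(M;\Z)=0$, and that no two disjoint closed solid sets both have $\mu$-measure $\frac12$. The \tb{Aarnes quasi-state} of $\mu$ is the unique quasi-state $\zeta$ satisfying
\begin{itemize}
\item \tb{($\mu$-vanishing):} $\zeta(f)=0$ if $f$ is supported in a solid open set $U$ with $\mu(U)\leq\frac12$.
\end{itemize}
Its existence and uniqueness come from the work of Aarnes, Knudsen and Butler \cite{Aarnes95,Knudsen,Butler}; see \cite[Theorem 1.2]{DZ} for this formulation. We will use nothing about it beyond the four listed properties.

Our purpose is to give a new proof of the following theorem of Dickstein--Zapolsky.

\begin{thm}[\tb{Main result}, {\cite[Theorem 1.6]{DZ}}]\label{thm:main}
Suppose that the closed connected symplectic manifold $(M,\omega)$ satisfies $\dim M\geq4$ and $H^1(M;\Z)=0$. Then every symplectic Aarnes quasi-state on $M$ is a delta-measure, that is, the evaluation at a point.
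\end{thm}

\subsection{Commuting functions and an overview of the proof}

Two elementary rules follow from $\mu$-vanishing, see Lemma \ref{lem:rules}. First, $\zeta$ vanishes on a nonnegative function supported in a \emph{disjoint union} of solid open sets of measure $\leq\frac12$, however large their total measure. Second, if $f\equiv c$ on a closed \emph{connected} set of measure $\geq\frac12$, then $\zeta(f)=c$. The second rule settles the case in which some point has measure $\geq\frac12$. In the remaining case we use the following result, which does not involve quasi-states.

\begin{thm}\label{thm:pair}
Assume that $\dim M\geq4$ and that $\mu(\{x\})<\frac12$ for all $x\in M$. Then there are Poisson commuting smooth functions $g,h\colon M\to[0,1]$ and closed connected sets $K_0,K_1\subset M$, each of measure $>\frac12$, such that
\begin{enumerate}
\item $h$ is supported in a disjoint union of solid open sets, each of measure $<\frac12$;
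\item $g-h\equiv0$ on $K_0$;
\item $g\equiv1$ on $K_1$.
\end{enumerate}
\end{thm}

The two rules give $\zeta(h)=\zeta(g-h)=0$ and $\zeta(g)=1$, so $\zeta$ is not symplectic.

Here is the local model for $g$ and $h$. Take a cube $C'\times C''\subset\R^2\times\R^{2n-2}$ and cutoff functions $a$ on $\R^2$ and $b$ on $\R^{2n-2}$, equal to $1$ on $C'$ and $C''$ respectively. Then
$$g=a\qquad\text{and}\qquad h=ab$$
commute, and $h$ has compact support. We have $g-h\equiv0$ on the slab $\R^2\times C''$ and $g\equiv1$ on the slab $C'\times\R^{2n-2}$. Both slabs contain the cube, but they leave it through different faces. We place a copy of this model on each of finitely many small disjoint cubes of total measure $>\frac12$. Joining the slabs of the first kind by paths gives $K_0$, and joining those of the second kind gives $K_1$. The paths run where $h$ vanishes, so commutativity puts no constraint on $g$ along them.

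\subsection{Discussion}

On a surface every quasi-state is symplectic \cite[Theorem 8.1]{EP}. Examples due to Grubb show that this fails in higher dimensions, see \cite[Remark 8.4]{EP}. A constraint on symplectic quasi-states on $S^2\times S^2$, formulated in terms of the two factors, was found by Polterovich, see \cite[Theorem 1.15]{DZ}. Dickstein--Zapolsky showed in \cite{DZ19} that certain Floer-theoretic quasi-states cannot be approximated by Aarnes quasi-states, and then proved Theorem \ref{thm:main} in \cite{DZ}.

Theirs is the only earlier proof of Theorem \ref{thm:main} that we know of. Extending a theorem of Schlenk \cite[Section 6.1]{Schlenk}, they use symplectic folding to embed one polydisk carrying most of $\mu$. An involutive map built on this polydisk, together with the theory of topological measures, yields a Lagrangian torus of measure $\geq\frac12$. A family of involutive maps in a Weinstein neighborhood of the torus then yields a point of measure $\geq\frac12$. None of these three steps is needed here. On the other hand, we do not recover their embedding theorem, which is of independent interest.

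Several of our ingredients are borrowed. Covering much of the measure by disjoint cubes and joining the cubes by curves is how the embedding constructions of \cite[Section 6.1]{Schlenk} and \cite[Section 3]{DZ} begin, and Lemma \ref{lem:cubes} is a variant of \cite[Theorem 3.1]{DZ}. Lemma \ref{lem:rules} is standard in Aarnes's theory \cite{Aarnes91,Aarnes95}. Both lemmas are proved below. Deriving a contradiction from commuting functions on which a quasi-state vanishes is a device of Entov--Polterovich \cite{EP}. What we add is the pair $a,ab$ and the use of two disjoint systems of paths, which make it unnecessary to thread a polydisk through the cubes.

\paragraph*{Organization of the paper.} Section \ref{s:prelims} introduces Darboux cubes and proves the two rules. Theorem \ref{thm:pair} is proved in Section \ref{s:construction}, and Theorem \ref{thm:main} in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelims}

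\subsection{Darboux cubes}

By Darboux's theorem \cite{MS}, $M$ is covered by charts in which $\omega=\sum_jdx_j\wedge dy_j$. A \tb{Darboux cube} is a subset $Q\subset M$ which in such a chart is an open cube with edges parallel to the axes, the corresponding closed cube being contained in the chart. We write $Q=Q'\times Q''$ according to the splitting
$$\R^{2n}=\R^2(x_1,y_1)\times\R^{2n-2}(x_2,y_2,\dots,x_n,y_n)\,,$$
and likewise for closed cubes. A function of the first factor Poisson commutes with any function of the second.

\begin{lemma}\label{lem:connected}
If $Q_1,\dots,Q_r$ are Darboux cubes with pairwise disjoint closures, then $M\setminus\bigcup_i\ol{Q_i}$ is connected. Every Darboux cube is solid.
\end{lemma}

\begin{proof}
Given two points outside $\bigcup_i\ol{Q_i}$, enclose the $\ol{Q_i}$ in slightly larger concentric closed cubes which are still disjoint and miss both points. Join the points by a path in $M$. For each larger cube in turn, if the path meets it, replace the part between the first and last visits by a path in the boundary of that cube. The resulting path avoids $\bigcup_i\ol{Q_i}$. For the second assertion, note that $M\setminus Q$ is the closure of the connected set $M\setminus\ol Q$.
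\end{proof}

\subsection{Quasi-states}

\begin{lemma}\label{lem:rules}
Let $\zeta$ be a quasi-state on $M$ satisfying $\mu$-vanishing.
\begin{enumerate}
\item If $u\in C(M)$ is nonnegative and supported in a disjoint union of solid open sets, each of measure $\leq\frac12$, then $\zeta(u)=0$.
\item If $f\in C(M)$ equals a constant $c$ on a closed connected set $K$ with $\mu(K)\geq\frac12$, then $\zeta(f)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v,w\geq0$ and $vw=0$, then $v$ and $w$ are the positive and negative parts of $v-w$. Both lie in $C(v-w)$, so $\zeta(v+w)=\zeta(v)+\zeta(w)$. Since $\supp u$ is compact, $u$ is a finite sum of nonnegative continuous functions $u_j$ supported in distinct members of the given union. Hence $\zeta(u)=\sum_j\zeta(u_j)=0$.

(ii) The components of $M\setminus K$ are open and have measure $\leq\frac12$. They are also solid. Indeed, since $M$ is connected, the closure of each component meets $K$, so the union of $K$ with any collection of components is connected.

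For $\epsilon>0$ the function $u=\max(f-c-\epsilon,0)$ is supported in $M\setminus K$, so $\zeta(u)=0$ by (i). Monotonicity, linearity on $C(u)$ and normalization give
$$\zeta(f)\leq\zeta(u+c+\epsilon)=c+\epsilon\,.$$
Thus $\zeta(f)\leq c$. The same argument for $-f$ gives $-\zeta(f)=\zeta(-f)\leq-c$.
\end{proof}

\section{Constructing the commuting functions}\label{s:construction}

In this section we prove Theorem \ref{thm:pair}. Accordingly, we assume that $n\geq2$ and that every point has measure $<\frac12$.

\subsection{Choosing the cubes}

\begin{lemma}\label{lem:cubes}
There are Darboux cubes $Q_1,\dots,Q_r$ with pairwise disjoint closures, and smaller concentric closed cubes $C_i\subset Q_i$, such that $\mu(Q_i)<\frac12$ for all $i$ and $\mu\big(\bigcup_iC_i\big)>\frac12$.
\end{lemma}

\begin{proof}
Every point has a neighborhood of measure $<\frac12$, so we can cover $M$ by Darboux charts $V_1,\dots,V_m$ of measure $<\frac12$. A finite Borel measure on a compact metrizable space is inner regular. Hence there are compact sets $A_j\subset V_j\setminus\bigcup_{k<j}V_k$ with $\sum_j\mu(A_j)>\frac34$. They are pairwise disjoint, so we may shrink the $V_j$ to pairwise disjoint open neighborhoods of the $A_j$.

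Fix $j$ and regard $V_j$ as an open subset of $\R^{2n}$. Take $\delta>0$ so small that every closed cube of side at most $\delta$ which meets $A_j$ lies in $V_j$. Define $\theta\in(0,1)$ by $\theta^{2n}=\frac23$. The set
$$L=\delta\big(\Z^{2n}+[0,\theta]^{2n}\big)$$
is a periodic union of disjoint closed cubes, of density $\frac23$. By Fubini's theorem, the average of $\mu(A_j\cap(t+L))$ over $t\in[0,\delta]^{2n}$ is $\frac23\mu(A_j)$. Choose $t$ for which the value is at least the average, and keep the finitely many cubes of $t+L$ which meet $A_j$.

Doing this for every $j$ produces disjoint closed cubes $C_1,\dots,C_r$ of total measure $>\frac23\cdot\frac34=\frac12$. Enlarge each of them slightly within its chart $V_j$ to obtain the $Q_i$.
\end{proof}

\subsection{Joining the cubes}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Take $C_i=C_i'\times C_i''\subset Q_i=Q_i'\times Q_i''$ from Lemma \ref{lem:cubes}, and note that necessarily $r\geq2$. Near each $\ol{Q_i}$ we use its Darboux coordinates, translated so that the cube is centered at the origin.

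\tb{Step 1: the paths.} Choose centers of $(2n-1)$-dimensional faces of $Q_i$,
$$p_i\in\{0\}\times\partial Q_i''\qquad\text{and}\qquad q_i\in\partial Q_i'\times\{0\}\,.$$
The open set $W=M\setminus\bigcup_i\ol{Q_i}$ is connected by Lemma \ref{lem:connected}. So for each $i<r$ we can join $p_i$ to $p_{i+1}$, and $q_i$ to $q_{i+1}$, by smooth paths which lie in $W$ except for their endpoints. No endpoint of a path of one family lies on a path of the other. Since $1+1<\dim M$, general position \cite[Chapter 3]{Hirsch} allows us to make the two families disjoint by a small perturbation inside $W$, fixed near the endpoints. Let $\Gamma_1$ be the union of the paths joining the $p_i$, and $\Gamma_0$ the union of those joining the $q_i$. These sets are compact and connected, and
\begin{equation}\label{eq:paths}
\Gamma_0\cap\Gamma_1=\varnothing\,,\qquad\Gamma_0\cap\ol{Q_i}=\{q_i\}\,,\qquad\Gamma_1\cap\ol{Q_i}=\{p_i\}\,.
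\end{equation}

\tb{Step 2: the functions.} Choose smooth functions $a_i\colon\R^2\to[0,1]$ and $b_i\colon\R^{2n-2}\to[0,1]$, supported in $Q_i'$ and $Q_i''$ respectively, with $a_i\equiv1$ on $C_i'$ and $b_i\equiv1$ on $C_i''$. We view both as functions on a neighborhood of $\ol{Q_i}$ in $M$. Then
\begin{equation}\label{eq:ends}
a_i\equiv0\text{ near }q_i\,,\qquad a_i\equiv1\text{ near }p_i\,.
\end{equation}
The product $a_ib_i$ has compact support in $Q_i$, so we obtain a smooth function $h$ on $M$ by setting
$$h=a_ib_i\ \text{ on }\ol{Q_i}\,,\qquad h=0\ \text{ on }W\,.$$
On the closed set $Z=\Gamma_0\cup\Gamma_1\cup\bigcup_i\ol{Q_i}$ put
$$g=a_i\ \text{ on }\ol{Q_i}\,,\qquad g=0\ \text{ on }\Gamma_0\,,\qquad g=1\ \text{ on }\Gamma_1\,.$$
By \eqref{eq:paths} and \eqref{eq:ends}, $g$ is well defined and is locally the restriction to $Z$ of a smooth $[0,1]$-valued function: of $a_i$ near a point of $\ol{Q_i}$, and of a constant near any other point of $Z$. Using a partition of unity, extend it to a smooth function $g\colon M\to[0,1]$.

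\tb{Step 3: verification.} On $Q_i$ we have
$$\{g,h\}=\{a_i,a_ib_i\}=a_i\{a_i,b_i\}=0\,.$$
Since $\supp h\subset\bigcup_iQ_i$, the bracket vanishes on all of $M$. The $Q_i$ are disjoint, solid, and of measure $<\frac12$, which gives (i). Finally, put
$$K_0=\Gamma_0\cup\bigcup_i\big(\ol{Q_i'}\times C_i''\big)\,,\qquad K_1=\Gamma_1\cup\bigcup_i\big(C_i'\times\ol{Q_i''}\big)\,.$$
These closed sets are connected, because the $i$-th box of $K_0$ meets $\Gamma_0$ at $q_i$ and the $i$-th box of $K_1$ meets $\Gamma_1$ at $p_i$. Both contain $\bigcup_iC_i$, so both have measure $>\frac12$. On $\Gamma_0$ we have $g=h=0$, and on $\ol{Q_i'}\times C_i''$ we have $g-h=a_i(1-b_i)=0$. This is (ii). On $\Gamma_1$ we have $g=1$, and on $C_i'\times\ol{Q_i''}$ we have $g=a_i=1$. This is (iii).
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta$ be the Aarnes quasi-state of $\mu$, and assume that it is symplectic. Suppose that every point has measure $<\frac12$, and take $g,h$ from Theorem \ref{thm:pair}. Lemma \ref{lem:rules} (i) gives $\zeta(h)=0$. Lemma \ref{lem:rules} (ii), applied to $K_0$ and $K_1$, gives $\zeta(g-h)=0$ and $\zeta(g)=1$. Since $g$ and $h$ Poisson commute,
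$$1=\zeta(g)=\zeta(h)+\zeta(g-h)=0\,,$$
a contradiction. Hence $\mu(\{x_0\})\geq\frac12$ for some $x_0\in M$. Lemma \ref{lem:rules} (ii) with $K=\{x_0\}$ now shows that $\zeta(f)=f(x_0)$ for all $f\in C(M)$.
\end{proof}

\begin{rem}
The hypothesis $H^1(M;\Z)=0$ and the condition on pairs of solid sets of measure $\frac12$ serve only to define the Aarnes quasi-state. The proof shows that on any closed connected symplectic manifold of dimension at least four, a symplectic quasi-state which satisfies $\mu$-vanishing for some Borel probability measure $\mu$ is a delta-measure.
\end{rem}

\end{document}
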